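\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\RP{\mathbb{RP}}
\def\eps{\varepsilon}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fix}{Fix}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Minimal actions without Rokhlin towers]
{A Borsuk--Ulam theorem on trees and minimal actions without Rokhlin towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Borsuk--Ulam theorem for labellings of a regular tree by points of a sphere.
From it we obtain minimal, topologically free actions of $\Z/2*\Z$ in which the involution
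has no fixed points, and yet has no open approximate fundamental domain.
The corresponding question for free actions of amenable groups remains open.
\end{abstract}


\maketitle

\section{Introduction}

Let a countable group $\Gamma$ act by homeomorphisms on a compact metrizable space $X$,
and let $s\in\Gamma$ be an involution without fixed points.
Then $X=U\sqcup sU$ for some Borel set $U$.
If $U$ is required to be open, one has to allow for an error.
We say that $s$ \emph{has Rokhlin towers} if for every $\eps>0$ there is an open set $U$
such that $U\cap sU=\emptyset$ and $\mu(U\cup sU)>1-\eps$
for every $\Gamma$-invariant probability $\mu$.

The action has the \emph{marker property} if for every finite $L\subset\Gamma$ there is
an open set that meets every orbit and whose translates by the elements of $L$ are disjoint.
It is \emph{topologically free} if the points with trivial stabilizer are dense.
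Clearly, a minimal and topologically free action has the marker property.
We show that markers do not suffice to produce towers.

\begin{thm}\label{t.main}
Let $\Gamma=\langle s\rangle*\langle t\rangle\simeq\Z/2*\Z$, $d\ge1$ and $0<c<1$.
There is a minimal, topologically free action of $\Gamma$ on a compact metrizable space $X$
such that $s$ has no fixed points and, for every continuous $f:X\to\R^d$,
some invariant probability $\mu$ satisfies
\begin{equation}\label{e.main}
\mu\{x\in X;\; f(sx)=f(x)\}\ge c.
\end{equation}
Moreover, given a finite set $F\subset\Gamma\setminus\{1\}$, if $c$ is small enough in terms of $F$
then the action can be chosen so that no element of $F$ has a fixed point.
\end{thm}

In particular, $s$ does not have Rokhlin towers.
Indeed, if $U$ is open and disjoint from $sU$, we apply \eqref{e.main} to the distance to
$X\setminus U$ and get $\mu(U\cup sU)\le1-c$.
By the last part of the theorem, this cannot be prevented by requiring finitely many
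more elements to act without fixed points.

Towers do exist for free actions of infinite groups on spaces of finite dimension,
because these actions have the small boundary property \cite{L,Sz}.
In infinite dimension, a free action need not have markers \cite{TTY,Sh}.
When it does, towers with arbitrarily invariant shapes
(the \emph{uniform Rokhlin property}) were obtained for $\Z^k$ in \cite{GLT,Ni},
and for all groups with finite conjugacy classes in \cite{Na}.
The latter paper asks whether the same holds for every amenable group,
at least for minimal actions, and suggests that markers are not enough in general.

Theorem~\ref{t.main} falls short of answering that question:
our group is not amenable, and our actions are only topologically free.
It gives a negative answer to the analogous question for minimal actions of a virtually free group.
Unlike in the examples of \cite{J}, the element that has no towers has no fixed points either;
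the obstruction is topological.

It also rules out the usual route to towers, which passes through a factor of small dimension.
For a finite open cover $\cV$, let $\ord(\cV,x)+1$ be the number of its members that contain $x$.
The \emph{dynamical dimension} of an action \cite{Me} is
$$
\sup_{\cU}\,\inf_{\cV}\,\sup_\mu\int\ord(\cV,x)\;d\mu(x),
$$
where $\cU$ runs over the finite open covers, $\cV$ over the finite open covers refining $\cU$,
and $\mu$ over the invariant probabilities.

\begin{cor}
For the action in theorem~\ref{t.main}, every factor in which $s$ has no fixed points
has dynamical dimension at least $cd/2$.
\end{cor}

\smallskip

The difficulty in theorem~\ref{t.main} is that the markers let $f$ tell apart $k$ positions
along an orbit, with $k$ arbitrarily large.
So \eqref{e.main} amounts to solving $k$ unrelated systems of odd equations at once,
while the spheres at our disposal have a fixed dimension.
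Our main tool is a Borsuk--Ulam theorem with no restriction on $k$.

Let $W=\langle r_1\rangle*\cdots*\langle r_k\rangle$ be the free product of $k\ge1$ groups of order $2$.
The set $E=W\setminus\{1\}$ indexes the edges of the Cayley tree of $W$.
The \emph{space of labels} is $Z=(S^d)^E$, where $d\ge1$.
The formulas
\begin{equation}\label{e.action}
(r_i\xi)_{r_i}=-\xi_{r_i},\qquad (r_i\xi)_e=\xi_{er_i}\quad\text{for $e\neq r_i$,}
\end{equation}
define $k$ involutions of $Z$, and hence an action of $W$.
(Each edge carries a point of $S^d$, which changes sign when the edge is reversed.)

\begin{thm}\label{t.tree}
Let $f_1,\ldots,f_k:Z\to\R^d$ be continuous maps such that $f_i\circ r_i=-f_i$.
Then there is a $W$-invariant probability on $Z$ on whose support all the $f_i$ vanish.
\end{thm}

For $k=1$ this is the classical Borsuk--Ulam theorem.
The target $\R^d$ cannot be replaced by $\R^{d+1}$, as the maps $\xi\mapsto\xi_{r_i}$ show.
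For $k\ge2$, the obvious finite-dimensional subsystems are of no help:

\begin{example}
The points of $Z$ that are fixed by all words of even length form a copy of $(S^d)^k$,
on which every $r_i$ acts by changing the sign of all $k$ coordinates.
Let $f_1$ consist of the first $d$ components of the first coordinate,
and let $f_2$ consist of the last $d$ components of the same coordinate.
These two maps are odd and have no common zero.
\end{example}

The proof of theorem~\ref{t.tree} is modelled on Marks's method for Borel colorings \cite{Ma}.
There one plays a game for each generator, and combines either $k$ strategies around a vertex
or two copies of a strategy across an edge.
Here the first combination becomes a cup product, as in Lusternik--Schnirelmann theory,
and the second becomes Steenrod's squaring construction.
The minimal system is built in the manner of \cite{LW}, over a profinite action
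in which $s$ fixes a set of positive measure; actions of this kind go back to \cite{BG}.

\section{Symmetric intersections}\label{s.norm}

The aim of this section is lemma~\ref{l.norm}, which finds a zero of an odd map
on the intersection of a large set with its mirror image.
All homology and cohomology groups are singular, with coefficients in $\Z/2$.
We will use the following fact twice: if open sets $C_1$, \ldots, $C_k$ cover a space
and the class $a_i$ vanishes on $C_i$ for each $i$, then $a_1\cdots a_k=0$.

Let $M$ be a closed manifold with a free involution $r$,
and let $w\in H^1(M/r)$ be the class of the double cover.
Pulling back Steenrod's external square \cite[chapter~VII]{SE} by the equivariant map
$x\mapsto(x,rx)$, we obtain the \emph{norm} $N:H^q(M)\to H^{2q}(M/r)$.
It has the following standard properties:
\begin{enumerate}
\item[(N1)] $N$ is natural for equivariant maps, and $N(ab)=N(a)N(b)$;
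\item[(N2)] the pull-back of $N(a)$ to $M$ is $a\cdot r^*a$;
\item[(N3)] $wN(a+b)=wN(a)+wN(b)$;
\item[(N4)] if $a$ vanishes on an open set $O$, then $N(a)$ vanishes on $(O\cup rO)/r$.
\end{enumerate}
Property (N3) holds because $N(a+b)-N(a)-N(b)$ is a transfer, and $w$ annihilates transfers.
Property (N4) comes from the external square of a class in $H^q(M,O)$.

Now let $J$ be a finite set, and take
$$
M=S^d\times(S^d\times S^d)^J,\qquad
r\big(x,(y_j,z_j)_{j\in J}\big)=\big({-x},(z_j,y_j)_{j\in J}\big).
$$
Let $u_0$, $u_j$, $u_j'\in H^d(M)$ be the pull-backs of the generator of $H^d(S^d)$
by the coordinates $x$, $y_j$, $z_j$.
Their squares are zero, and the square-free monomials in them form a basis of $H^*(M)$.
Let
$$
\theta=u_0\prod_{j\in J}(u_j+u_j').
$$

\begin{lemma}\label{l.norm}
Let $C\subset M$ be an open set on which $\theta$ does not vanish.
Then $C\cap rC$ is non-empty, and every continuous $f:C\cap rC\to\R^d$
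with $f\circ r=-f$ has a zero.
\end{lemma}

\begin{proof}
There is a singular cycle in $C$ on which $\theta$ takes the value $1$.
Let $K\subset C$ be its support, and let $a\in H^{d|J|}(M)$ be its Poincar\'e dual in $M$.
Then $a$ vanishes on $M\setminus K$, and $\theta a\neq0$.

Assume that the conclusion fails.
Then there is an odd map $C\cap rC\to S^{d-1}$ (possibly with empty domain),
so $w^d$ vanishes on $(C\cap rC)/r$.
By (N4), $N(a)$ vanishes on the complement of $(K\cap rK)/r$.
These two open sets cover $M/r$, and so
\begin{equation}\label{e.zero}
w^dN(a)=0.
\end{equation}

\smallskip

Let us compute this class.
Write $a$ as a sum of distinct square-free monomials; each of them has $|J|$ factors.
Call such a monomial \emph{balanced} if it contains exactly one of $u_j$, $u_j'$ for each $j$.
A monomial that is not balanced contains either $u_0$ or some product $u_ju_j'$,
so its product with $\theta$ is zero.
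The product of a balanced monomial with $\theta$ is the top class of $M$.
Since $\theta a\neq0$, the number of balanced monomials in $a$ is odd.

The class $N(u_0)$ is pulled back from $H^{2d}(\RP^d)$, and hence is zero.
The map $r$ is equivariant and induces the identity on $M/r$, so $N(u_j)=N(u_j')$.
Call this class $n_j$.
Then $N(u_ju_j')=n_j^2=N(u_j^2)=0$.
Thus the norm of a monomial of $a$ is $\prod_jn_j$ if it is balanced, and is zero otherwise.
As $d\ge1$, property (N3) gives
$$
w^dN(a)=w^d\prod_{j\in J}n_j.
$$

The manifold $M/r$ fibers over $\RP^d$, with fiber $(S^d\times S^d)^J$,
and $w^d$ is Poincar\'e dual to a fiber.
By (N2), the restriction of $\prod_jn_j$ to a fiber is its top class $\prod_ju_ju_j'$.
Therefore $w^dN(a)\neq0$, which contradicts \eqref{e.zero}.
\end{proof}

\section{Covering the space of labels}\label{s.tree}

In this section we prove theorem~\ref{t.tree}.
It will follow from a covering statement, which is a topological counterpart of
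Marks's theorem \cite{Ma}.

\begin{prop}\label{p.cover}
Let $C_1$, \ldots, $C_k$ be open sets that cover $Z$.
Then there is $i$ such that $C_i\cap r_iC_i$ is non-empty and
every continuous $f:C_i\cap r_iC_i\to\R^d$ with $f\circ r_i=-f$ has a zero.
\end{prop}

\begin{proof}
Let $E_n\subset E$ be the set of reduced words of length between $1$ and $n$.
By compactness we can shrink the sets $C_i$, keeping them an open cover,
so that they depend only on the coordinates in $E_n$, for some $n\ge1$.
It is enough to prove the statement for the smaller sets.

Let $M=(S^d)^{E_{n+1}}$, and let $u_e\in H^d(M)$ be the class given by the coordinate $e$.
Let $J_i$ be the set of words in $E_n$ that do not end in $r_i$, and define
$$
\theta_i=u_{r_i}\prod_{e\in J_i}(u_e+u_{er_i}).
$$
Every word $e\in E_{n+1}$ of length at least $2$ can be written in a unique way as $e^-r_i$
with $e^-\in J_i$.
So
$$
\theta_1\cdots\theta_k=\prod_{e\in E_1}u_e\prod_{e\in E_{n+1}\setminus E_1}(u_{e^-}+u_e).
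$$
Multiply the factors in order of increasing length of $e$.
When we reach $e$, the class $u_{e^-}$ is already a factor of the product, and its square is zero.
It follows by induction that
$$
\theta_1\cdots\theta_k=\prod_{e\in E_{n+1}}u_e\neq0.
$$
The sets $C_i$, viewed as subsets of $M$, form an open cover.
Hence there is $i$ such that $\theta_i$ does not vanish on $C_i$.

\smallskip

Let $E'=\{r_i\}\sqcup J_i\sqcup J_ir_i$, so that $E_n\subset E'\subset E_{n+1}$.
Both $C_i$ and $\theta_i$ are pulled back from $M'=(S^d)^{E'}$.
Therefore $\theta_i$ does not vanish on $C_i$ when both are viewed in $M'$.
By \eqref{e.action}, $r_i$ acts on $M'$ by changing the sign of the coordinate $r_i$
and exchanging the coordinates $e$ and $er_i$, for $e\in J_i$.
This is the setting of lemma~\ref{l.norm}, with $\theta=\theta_i$.

Finally, embed $M'$ in $Z$ by giving all the remaining coordinates one fixed value.
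This embedding commutes with $r_i$, because $r_i$ only permutes those coordinates.
The proposition follows by applying lemma~\ref{l.norm} to the restriction of $f$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.tree}]
Let $\phi=\sum_i\|f_i\|$, and let $\cB\subset C(Z,\R)$ be the subspace of functions of the form
$\sum_i(h_i-h_i\circ r_i)$, with $h_i$ continuous.

We claim that no function in $\phi+\cB$ is strictly positive.
Otherwise, for a suitable choice of the $h_i$, the open sets
$$
C_i=\big\{\xi\in Z;\;\|f_i(\xi)\|+h_i(\xi)-h_i(r_i\xi)>0\big\}
$$
cover $Z$.
If $\xi$ and $r_i\xi$ both belong to $C_i$, adding the two inequalities gives $2\|f_i(\xi)\|>0$.
So for every $i$, the map $f_i$ has no zero in $C_i\cap r_iC_i$.
This contradicts proposition~\ref{p.cover}, and proves the claim.

By the Hahn--Banach theorem, the affine subspace $\phi+\cB$ can be separated from
the open cone of strictly positive functions.
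Thus there is a probability $\nu$ on $Z$ such that $\int(\phi+b)\;d\nu\le0$ for all $b\in\cB$.
Then $\nu$ annihilates $\cB$, which means that it is $W$-invariant.
Moreover $\int\phi\;d\nu\le0$, so $\phi$ vanishes on the support of $\nu$.
\end{proof}

\section{Templates}\label{s.templates}

From now on $\Gamma=\langle s\rangle*\langle t\rangle$, and $B_R\subset\Gamma$ is the ball of
radius $R$ for the generators $s$, $t$, $t^{-1}$.
Let
$$
\Omega=\{x:\Gamma\to S^d;\;x(s\gamma)=-x(\gamma)\text{ for all $\gamma$}\},
$$
with the product topology and the action $(gx)(\gamma)=x(\gamma g)$.
Since $(sx)(1)=-x(1)$, the involution $s$ has no fixed points in $\Omega$.
Here we describe the systems that will approximate $X$.
Lemma~\ref{l.measure} provides their invariant measures,
and lemma~\ref{l.refine} will give minimality.

A \emph{template} is a pair $\tau=(Y,p)$.
Here $Y$ is a finite transitive $\Gamma$-set,
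and $p:Y\setminus\Fix_Y(s)\to S^d$ is a map such that $p(sy)=-p(y)$.
The \emph{density} of $\tau$ is $\rho(\tau)=|\Fix_Y(s)|/|Y|$.
We define
$$
\Omega(\tau)=\big\{(y,x)\in Y\times\Omega;\;
x(\gamma)=p(\gamma y)\text{ whenever }\gamma y\notin\Fix_Y(s)\big\}.
$$
This is a compact set, invariant under the diagonal action, and it projects onto $Y$.

\begin{lemma}\label{l.measure}
Let $\tau$ be a template of positive density.
For every continuous $f:\Omega(\tau)\to\R^d$, there is an invariant probability $\mu$ on
$\Omega(\tau)$ such that $\mu\{f\circ s=f\}\ge\rho(\tau)$.
\end{lemma}

\begin{proof}
Consider the group $W$ and the space $Z$ of theorem~\ref{t.tree},
with one generator $r_y$ for each $y\in\Fix_Y(s)$.
Define an action of $\Gamma$ on $Y\times Z$ and a map $\psi:Y\times Z\to S^d$ by
$t(y,\xi)=(ty,\xi)$ and
\begin{align*}
s(y,\xi)&=(y,r_y\xi), & \psi(y,\xi)&=\xi_{r_y} &&\text{if $y\in\Fix_Y(s)$,}\\
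s(y,\xi)&=(sy,\xi),   & \psi(y,\xi)&=p(y)      &&\text{otherwise.}
\end{align*}
Then $\psi\circ s=-\psi$.
So the formula
$$
\Psi(y,\xi)=\big(y,\;\gamma\mapsto\psi(\gamma(y,\xi))\big)
$$
defines a continuous equivariant map $\Psi:Y\times Z\to\Omega(\tau)$.

For $y\in\Fix_Y(s)$, let $f_y(\xi)=f(\Psi(y,\xi))-f(\Psi(y,r_y\xi))$.
Notice that $f_y\circ r_y=-f_y$.
By theorem~\ref{t.tree}, all the $f_y$ vanish on the support of some $W$-invariant probability $\nu$.
The product of the uniform probability on $Y$ with $\nu$ is $\Gamma$-invariant.
Let $\mu$ be its image under $\Psi$.
Then $f\circ s=f$ at $\mu$-almost every point whose first coordinate is in $\Fix_Y(s)$.
\end{proof}

A \emph{refinement} of $\tau=(Y,p)$ is a template $\tau'=(Y',p')$ together with an equivariant map
$\pi:Y'\to Y$ such that $p'(y')=p(\pi y')$ whenever $\pi y'\notin\Fix_Y(s)$.
In this case $(y',x)\mapsto(\pi y',x)$ maps $\Omega(\tau')$ into $\Omega(\tau)$.

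\begin{lemma}\label{l.refine}
Given a template $\tau=(Y,p)$, $R\ge1$ and $\eta>0$,
there is a refinement $\tau'=(Y',p')$ such that:
\begin{itemize}
\item $\rho(\tau')>\rho(\tau)-\eta$;
\item given $(y,x)\in\Omega(\tau)$, every orbit in $\Omega(\tau')$ contains a point $(y',x')$
with $\pi y'=y$ and $\|x'(\gamma)-x(\gamma)\|<\eta$ for all $\gamma\in B_R$;
\item every $y\in Y$ has a preimage in $Y'$ that is fixed by no element of $B_R\setminus\{1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By compactness there are points $(y_1,x_1)$, \ldots, $(y_m,x_m)$ in $\Omega(\tau)$ such that
every $(y,x)\in\Omega(\tau)$ satisfies $y=y_j$ and $\max_{\gamma\in B_R}\|x(\gamma)-x_j(\gamma)\|<\eta$
for some $j$.
Since $\Gamma$ is infinite and residually finite, it has a finite quotient $Q$ such that
the action on $Y$ factors through $Q$, the ball $B_{R+1}$ injects in $Q$,
and $|Q|>|Y|\,|B_R|$.
We identify $B_{R+1}$ with its image.

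For each $j$, let $Q_j$ be a copy of $Q$ on which $\Gamma$ acts by left translations,
and map it onto $Y$ by $q\mapsto qy_j$.
Choose $p_j:Q_j\to S^d$ with $p_j(sq)=-p_j(q)$ so that
$$
p_j=x_j\text{ on }B_R\cup sB_R,\qquad
p_j(q)=p(qy_j)\text{ whenever }qy_j\notin\Fix_Y(s).
$$
This is possible: the two requirements agree because $(y_j,x_j)\in\Omega(\tau)$,
each of them prescribes an odd map on an $s$-invariant set, and $s$ has no fixed points in $Q_j$.

Let $Y'$ be the disjoint union of $Q_1$, \ldots, $Q_m$ and $\ell$ copies of $Y$.
Let $\pi:Y'\to Y$ be the natural map, and let $p'$ be given by $p_j$ on $Q_j$
and by $p$ on the copies of $Y$.
The proportion of fixed points of $s$ in $Y'$ is $\ell\,|\Fix_Y(s)|/(\ell|Y|+m|Q|)$.
We take $\ell$ so large that this exceeds $\rho(\tau)-\eta$.

\smallskip

It remains to make the action on $Y'$ transitive.
Fix $y_*\in Y$, and select a point of $\pi^{-1}(y_*)$ in each of the $m+\ell$ pieces.
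In $Q_j$ we select it outside $B_R$, which we can do since $|Q|/|Y|>|B_R|$.
Let $\kappa$ permute the selected points cyclically and fix the other points.
Keep the action of $s$, and replace the action of $t$ by $t\kappa$.
The map $\pi$ is still equivariant, since $\pi\circ\kappa=\pi$.
The effect of the change is to merge into one cycle the $t$-cycles through the selected points,
leaving the other cycles as they were.
So the new action is transitive, and $\tau'=(Y',p')$ is a refinement of $\tau$.

Let $1_j$ be the identity element of $Q_j$.
No selected point of $Q_j$ lies in $B_R$, so for $\gamma\in B_R$ we still have
$\gamma\cdot1_j=\gamma\in Q_j$ in the new action.
This gives the third property, because $\pi(1_j)=y_j$ and every $y\in Y$ is among the $y_j$.
It also shows that every $(1_j,x')\in\Omega(\tau')$ satisfies $x'=x_j$ on $B_R$.
By transitivity, every orbit in $\Omega(\tau')$ contains such a point, for each $j$.
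This gives the second property.
\end{proof}

\section{Proof of theorem \ref{t.main}}

We first construct an action starting from an arbitrary template,
and choose the template afterwards.

\begin{prop}\label{p.limit}
Let $\tau_0=(Y_0,p_0)$ be a template with $\rho(\tau_0)>c>0$.
Then there is a minimal, topologically free $\Gamma$-space $X$, compact and metrizable,
which has equivariant continuous maps to $Y_0$ and to $\Omega$, and such that
for every continuous $f:X\to\R^d$ some invariant probability satisfies \eqref{e.main}.
\end{prop}

\begin{proof}
Choose $\eta_n>0$ with $\sum_{n\ge1}\eta_n<\rho(\tau_0)-c$.
For $n\ge1$, let $\tau_n=(Y_n,p_n)$ be the refinement of $\tau_{n-1}$ given by
lemma~\ref{l.refine} with $R=n$ and $\eta=\eta_n$.
Then $\rho(\tau_n)>c$ for all $n$.
Let $Y_\infty$ be the inverse limit of the $Y_n$, whose points we write as $y=(y_n)$.
The sets
$$
X_n=\{(y,x)\in Y_\infty\times\Omega;\;(y_n,x)\in\Omega(\tau_n)\}
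$$
are compact, invariant and decreasing, and they project onto $Y_\infty$.
Hence $X=\bigcap_nX_n$ is compact and invariant, and it also projects onto $Y_\infty$.

Let $(y,x)\in X$.
By the second property in lemma~\ref{l.refine}, every orbit in $X$ contains, for each $n\ge1$,
a point $(y',x')$ such that $y'_{n-1}=y_{n-1}$ and $\|x'-x\|<\eta_n$ on $B_n$.
So $X$ is minimal.
By the third property, some point of $Y_\infty$ has trivial stabilizer.
The same is then true of the points of $X$ above it, whose orbits are dense.
So the action is topologically free.

\smallskip

Now let $f:X\to\R^d$ be continuous, and extend it continuously to $Y_\infty\times\Omega$.
It is a uniform limit of continuous maps $f_n$ that depend only on $(y_n,x)$.
By lemma~\ref{l.measure}, there is an invariant probability on $\Omega(\tau_n)$
that gives measure at least $c$ to the set $\{f_n\circ s=f_n\}$.
For $m\ge n$, lift it to $Y_m\times\Omega$ by spreading the mass evenly over the fibers of $Y_m\to Y_n$,
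which all have the same cardinality.
These lifts are invariant and compatible with each other.
They define an invariant probability $\mu_n$ on $X_n$ such that $\mu_n\{f_n\circ s=f_n\}\ge c$.

Let $\mu$ be a weak-$*$ accumulation point of the sequence $\mu_n$.
It is invariant and is supported on $X$.
Given $\eps>0$, the closed set $D_\eps=\{\|f\circ s-f\|\le\eps\}$ satisfies $\mu_n(D_\eps)\ge c$
for all large $n$.
Therefore $\mu(D_\eps)\ge c$.
Letting $\eps\to0$, we obtain \eqref{e.main}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.main}]
For the first statement, apply proposition~\ref{p.limit} with $Y_0$ a single point,
so that $\rho(\tau_0)=1$.
The involution $s$ has no fixed points in $X$, since it has none in $\Omega$.

\smallskip

Now let $F\subset\Gamma\setminus\{1\}$ be finite.
The conjugates of $s$ have no fixed points in $\Omega$, so we can assume that $F$ contains none of them.
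A free product of cyclic groups is conjugacy separable \cite{St}:
two elements that are not conjugate remain so in some finite quotient.
Thus $\Gamma$ has a finite quotient $Q$ in which no element of $F$ is conjugate to $s$ or to $1$.
Let $Y_0=Q/\langle s\rangle$, and let $p_0$ be any odd map $Y_0\setminus\Fix_{Y_0}(s)\to S^d$.
Then $s$ fixes a point of $Y_0$, and no element of $F$ does.
Hence proposition~\ref{p.limit} gives the required action whenever $c<1/|Q|$.
\end{proof}

\begin{proof}[Proof of the corollary]
Let $\varphi:X\to X'$ be a factor map, and assume that $s$ has no fixed points in $X'$.
Take a finite open cover $\cU$ of $X'$ by sets $U$ such that $U\cap sU=\emptyset$,
and let $\cV$ be any finite open cover refining it.
By the lemma on Ostrand--Kolmogorov covers in \cite[section~2]{Me},
there are finite families $\cC_1$, \ldots, $\cC_d$, each made of disjoint closed sets
contained in members of $\cV$, such that every $x\in X'$ is left uncovered by at most
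$\ord(\cV,x)$ of the families.
Let $f=(f_1,\ldots,f_d):X'\to\R^d$ be a continuous map such that
$f_j$ takes distinct constant values on the members of $\cC_j$.

No member of $\cC_j$ contains both $x$ and $sx$.
So if $f(sx)=f(x)$, then each family leaves $x$ or $sx$ uncovered, and
$$
\ord(\cV,x)+\ord(\cV,sx)\ge d.
$$
Let $\mu$ be given by theorem~\ref{t.main} for the map $f\circ\varphi$.
Since $\varphi_*\mu$ is invariant and $\ord(\cV,\cdot)\ge0$,
we conclude that $\int\ord(\cV,x)\;d(\varphi_*\mu)(x)\ge cd/2$.
\end{proof}

\begin{thebibliography}{GLT}

\bibitem[BG]{BG}
N.~Bergeron and D.~Gaboriau.
Asymptotique des nombres de Betti, invariants $\ell^2$ et laminations.
\textit{Comment.\ Math.\ Helv.}\ 79 (2004), 362--395.

\bibitem[GLT]{GLT}
Y.~Gutman, E.~Lindenstrauss and M.~Tsukamoto.
Mean dimension of $\Z^k$-actions.
\textit{Geom.\ Funct.\ Anal.}\ 26 (2016), 778--817.

\bibitem[J]{J}
M.~Joseph.
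Amenable wreath products with non almost finite actions of mean dimension zero.
\textit{Trans.\ Amer.\ Math.\ Soc.}\ 377 (2024).

\bibitem[L]{L}
E.~Lindenstrauss.
Lowering topological entropy.
\textit{J.\ Anal.\ Math.}\ 67 (1995), 231--267.

\bibitem[LW]{LW}
E.~Lindenstrauss and B.~Weiss.
Mean topological dimension.
\textit{Israel J.\ Math.}\ 115 (2000), 1--24.

\bibitem[Ma]{Ma}
A.~S.~Marks.
A determinacy approach to Borel combinatorics.
\textit{J.\ Amer.\ Math.\ Soc.}\ 29 (2016), 579--600.

\bibitem[Me]{Me}
T.~Meyerovitch.
A new notion of dimension for dynamical systems and shift embeddability.
arXiv:2601.13161.

\bibitem[Na]{Na}
P.~Naryshkin.
URP, comparison, mean dimension, and sharp shift embeddability.
arXiv:2410.01757.

\bibitem[Ni]{Ni}
Z.~Niu.
Comparison radius and mean topological dimension: $\Z^d$-actions.
\textit{Canad.\ J.\ Math.}\ 76 (2024).

\bibitem[Sh]{Sh}
R.~Shi.
Finite mean dimension and marker property.
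\textit{Trans.\ Amer.\ Math.\ Soc.}\ 376 (2023).

\bibitem[St]{St}
P.~F.~Stebe.
A residual property of certain groups.
\textit{Proc.\ Amer.\ Math.\ Soc.}\ 26 (1970), 37--42.

\bibitem[SE]{SE}
N.~E.~Steenrod and D.~B.~A.~Epstein.
\textit{Cohomology Operations}.
Princeton Univ.\ Press, 1962.

\bibitem[Sz]{Sz}
G.~Szab\'o.
The Rokhlin dimension of topological $\Z^m$-actions.
\textit{Proc.\ London Math.\ Soc.}\ 110 (2015), 673--694.

\bibitem[TTY]{TTY}
M.~Tsukamoto, M.~Tsutaya and M.~Yoshinaga.
$G$-index, topological dynamics and the marker property.
\textit{Israel J.\ Math.}\ 251 (2022), 737--764.

\end{thebibliography}
\end{document}
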